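\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\CC{\mathbb C}
\newcommand\la{\mathfrak a}
\newcommand\lp{\mathfrak p}
\newcommand\lgg{\mathfrak g}
\newcommand\Pc{\mathcal P}
\newcommand\Qc{\mathcal Q}
\newcommand\UU{\operatorname{U}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\conv{\operatorname{conv}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}
\title{A gap criterion for the Kronecker cone\\ and other moment cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kronecker cone is cut out by inequalities of two kinds. The basic ones express majorization. The others come from Schubert calculus, and they are the ones that are hard to determine. We prove that, in every dimension, the second kind only acts in an explicit layer along the walls of the Weyl chamber. If no gap of the marginal spectra is smaller than the largest gap of the global spectrum, then compatibility is equivalent to the feasibility of a small linear program.

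When the global spectrum is well spaced, the layer disappears and the basic inequalities describe the whole marginal polytope. This covers the staircase spectrum in every format. It also solves the mixed one-body marginal problem for asymptotically almost all global spectra, both for $s\geq3$ qudits and for $N\geq 3$ fermions with at least three holes.

The criterion holds for any morphism of compact connected Lie groups, and its two constants are optimal. For Horn's problem, it gives a range in which Littlewood--Richardson positivity reduces to the dominance order.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Moment polytope of a spectrum}

Let $E=\CC^{d_1}\otimes\cdots\otimes\CC^{d_s}$ with all $d_i\geq2$, and set $n=\dim E$. A Hermitian operator $x$ on $E$ has $s$ partial traces, called its \emph{marginals}. Given $\nu=(\nu_1\geq\cdots\geq\nu_n)$, let $\Pc(\nu)$ be the set of tuples $\lambda=(\lambda^1,\dots,\lambda^s)$ of nonincreasing marginal spectra of the operators $x$ with spectrum $\nu$. It is a convex polytope \cite{Ki:convex}, and describing it is the mixed one-body quantum marginal problem.

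These polytopes are the slices of the Kronecker cone. Indeed, for partitions of the same integer, $\lambda\in\Pc(\nu)$ if and only if the multiple Kronecker coefficient $g_{k\lambda^1,\dots,k\lambda^s,k\nu}$ is nonzero for some $k\geq1$ \cite{Ness,Kly,CHM}. The cone of format $(d_1,\dots,d_s,c)$ corresponds to the nonnegative $\nu$ with at most $c$ nonzero entries.

There is an elementary necessary condition. Say that $\lambda$ is \emph{classical} for $\nu$ if it is the tuple of one-dimensional margins of a real $d_1\times\cdots\times d_s$ array whose list of entries is majorized by $\nu$. Every $\lambda\in\Pc(\nu)$ is classical: take the diagonal of $x$ in a product of eigenbases of its marginals, and apply Schur's theorem. By Birkhoff's theorem, being classical is a linear program in $n^2$ variables. Dually, it means that $\lambda$ satisfies the \emph{basic inequalities} of Klyachko \cite{Kly}.

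\subsection{Aim of the paper}

In general, the basic inequalities are not enough. The missing ones are indexed by Schubert data \cite{BS,Kly}, and the irredundant ones are singled out by a birationality condition \cite{BK,Res}. The aim of this paper is to locate the region where they are needed. Outside this region we obtain an exact description, uniform in the dimensions. Three cases are of particular interest.
\begin{enumerate}
\item {\bf Kronecker cone.} The group $\prod_i\UU(d_i)$ acts on $E$ as above.
\item {\bf Fermions.} The group $\UU(d)$ acts on $E=\bigwedge^N\CC^d$. Then $\Pc(\nu)$ is the set of occupation numbers of the mixed states of spectrum $\nu$, cut out by generalized Pauli constraints \cite{AK}.
\item {\bf Horn cone.} The group $\UU(n)$ embeds diagonally in $\UU(n)^s$.
\end{enumerate}

\bigskip
{\bf Existing descriptions.}
Complete lists of inequalities for the Kronecker cone have mostly been found one format at a time. Bravyi \cite{Bra} solved the mixed problem for two qubits. Klyachko \cite{Kly} and Vergne--Walter \cite{VW} treated further small formats. Bulois, Denis and Ressayre \cite{BDR} reached the format $(7,7,7)$, which needs $64\,792$ inequalities up to symmetry. Morelli \cite{Mor} recently derived from Horn's inequalities a family valid in all dimensions. It is complete for the formats $(d,d,d)$ with $d\leq4$, but not for $d=5$.

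Membership in the cone lies in NP$\cap$coNP \cite{BCMW}, and scaling algorithms decide it approximately \cite{BFGOWW}. In density matrix functional theory, one avoids the difficulty by replacing the unitary orbit of $x$ with its convex hull \cite{CLLPPS}. This amounts to keeping only the basic inequalities.

\subsection{Main contributions}

The \emph{gaps} of a nonincreasing vector are the differences between its consecutive entries. Let $\Gamma(\nu)$ denote the largest gap of $\nu$.

\begin{theo}\label{th:Kron}
Let $\lambda=(\lambda^1,\dots,\lambda^s)$ be a tuple of nonincreasing vectors of lengths $d_1,\dots,d_s$, and set $r=n/\max_i d_i$. Assume that one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} every gap of every $\lambda^i$ is at least $\Gamma(\nu)$;
\item\label{B} the sum of the $r$ smallest gaps of $\nu$ is at least $2\Gamma(\nu)$.
\end{enumerate}
Then $\lambda\in\Pc(\nu)$ if and only if $\lambda$ is classical for $\nu$.

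The same statement holds for $E=\bigwedge^N\CC^d$, $1\leq N<d$, with $r=\binom{d-2}{N-1}$. Here, classical means that $\lambda_i=\sum_{I\ni i}p_I$ for some vector $(p_I)_{|I|=N}$ majorized by $\nu$.
\end{theo}

Condition~\ref{A} is available for every $\nu$, whatever its rank. It shows that the Schubert inequalities remove nothing from the classical polytope outside a layer of thickness $\Gamma(\nu)$ along the walls.

Condition~\ref{B} does not involve $\lambda$, so it determines the whole polytope. It holds as soon as the largest gap of $\nu$ is at most $r/2$ times the smallest one. For instance, the staircase $\nu=(n,\dots,2,1)$ satisfies it in every tensor format with $s\geq2$. From three particles on, it holds for a typical spectrum.

\begin{coro}\label{cor:random}
Let $E=(\CC^d)^{\otimes s}$ with $s\geq3$, or $E=\bigwedge^N\CC^d$ with $3\leq N\leq d-3$. Set $n=\dim E$, and let $\nu$ be uniformly distributed in $\{1\geq\nu_1\geq\cdots\geq\nu_n\geq0\}$. With probability $1-O(n^{-1/3}\log n)$, the polytope $\Pc(\nu)$ is exactly the set of nonincreasing $\lambda$ that are classical for $\nu$. The implied constant is absolute.
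\end{coro}

For such $\nu$, the convex relaxation of \cite{CLLPPS} is exact: any mixture of unitary conjugates of $x$ has the same marginals as a single conjugate.

Both statements follow from Theorem~\ref{th:main}, which applies to any morphism of compact connected groups. It also bounds, for every $\nu$, the distance from a classical point to $\Pc(\nu)$.

\subsection{Method and limits}

The proof compares two costs. Suppose that $\lambda\notin\Pc(\nu)$, and let $h$ be the vector from the nearest point of $\Pc(\nu)$ to $\lambda$. If $h$ is not dominant, the inequality that it defines can be stronger than the basic one. A second-order argument bounds this improvement by $\Gamma(\nu)\delta(h)$, where $\delta(h)$ is the total weight of the inversions of $h$. On the other hand, the same inversions force $\lambda$ to satisfy the basic inequality with some slack. Under \ref{A} or \ref{B}, the slack is at least $\Gamma(\nu)\delta(h)$.

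The count of inversions is an instance of Kirwan's Morse theory for the norm square of the moment map \cite{Ki:book}. It is the inequality version of the Levi-movability condition of Belkale--Kumar \cite{BK}, which appears as the trace condition in \cite{VW} and as Condition~(B) of \cite[Theorem~1]{BDR}. We give a direct proof.

The idea of evaluating this condition against the Weyl vector $\rho$ is due to Chiriv\`i, Kumar and Maffei \cite{CKM}. They used it to prove Kostant's conjecture on $V(\rho)\otimes V(\rho)$ up to a saturation factor. Their statement, without the value of that factor, is the special case $\nu=(\rho,\rho)$ of Corollary~\ref{cor:rho}. For pure states of an irreducible representation with regular highest weight, Assertion~\ref{as:2} of Theorem~\ref{th:main} is contained in known convexity results, see \cite{Sja}. To our knowledge, the criterion for general $\nu$ and its consequences for the marginal problem are new.

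We do not describe the whole Kronecker cone, and we do not settle whether its membership problem is in P. The criterion says little when $\nu$ has a gap that is large compared with those of the marginals. This is the situation for the pure fermionic cone, and for most of the boundary in the cubic formats computed in \cite{BDR}.

\bigskip
{\bf Organization of the paper.}
Section~\ref{sec:th} states the general theorem. Sections~\ref{sec:step1} to~\ref{sec:step3} prove it in three steps. Section~\ref{sec:step4} makes its hypothesis on vertices explicit. Section~\ref{sec:cones} specializes it to the three cones above. Section~\ref{sec:exple} shows on examples that the constants cannot be improved.

\section{A general statement}\label{sec:th}

Let $K$ be a compact connected Lie group. Set $\lp=i\Lie(K)$ and $\lgg=\lp\oplus i\lp$. Let $Z\mapsto Z^*$ be the antilinear map of $\lgg$ that fixes $\lp$. Fix a $K$-invariant scalar product $(\cdot,\cdot)$ on $\lp$, and extend it to a Hermitian product on $\lgg$.

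Fix a maximal abelian subspace $\la\subset\lp$. We view the roots as elements of $\la$, so that $[h,Z]=(\alpha,h)Z$ for $h\in\la$ and $Z\in\lgg_\alpha$. Choose a set $\Phi^+$ of positive roots. Let $\rho$ be their half sum, $\la_+$ the closed Weyl chamber and $W$ the Weyl group. For $h\in\lp$, let $h^+$ be the point of $\la_+$ conjugate to $h$. We use the classical inequality
\begin{equation}\label{eq:rearr}
(y,h)\leq(y^+,h^+)\qquad(y,h\in\lp).
\end{equation}

For $\lambda\in\la_+$, define its smallest and largest gaps by
$$
\gamma(\lambda)=\min_\alpha\,(\lambda,\alpha^\vee),\qquad
\Gamma(\lambda)=\max_\alpha\,(\lambda,\alpha^\vee),
$$
where $\alpha$ runs over the simple roots. For $h\in\la$, set
$$
\delta(h)=\sum_{\alpha\in\Phi^+}\max\bigl(0,-(\alpha,h)\bigr)=(\rho,h^+-h).
$$
The second equality holds because $2(\rho,h^+)=\sum_{\alpha\in\Phi^+}|(\alpha,h)|$. The vector $h^+-h$ is a nonnegative combination of simple coroots, and $(\rho,\alpha^\vee)=1$ for $\alpha$ simple. Therefore
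\begin{equation}\label{eq:gaps}
\gamma(\lambda)\,\delta(h)\leq(\lambda,h^+-h)\leq\Gamma(\lambda)\,\delta(h)
\qquad(\lambda\in\la_+,\ h\in\la).
\end{equation}

Let now $\varphi:K\to\hat K$ be a morphism of compact connected Lie groups. To avoid trivial cases, assume that neither group is a torus. The objects attached to $\hat K$ carry a hat. We also write $\varphi$ for the differential, and we let $\pi:\hat\lp\to\lp$ be its adjoint:
$$
(\pi(x),h)=(x,\varphi h).
$$
The map $\pi$ is $K$-equivariant. We extend it $\CC$-linearly to $\hat\lgg$.

Fix $\nu\in\hat\la_+$. The moment polytope is
$$
\Pc(\nu)=\pi(\hat K\nu)\cap\la_+.
$$
For $h\in\la$, set
$$
q(h)=\max_{x\in\hat K\nu}(x,\varphi h)=\bigl(\nu,(\varphi h)^+\bigr).
$$
This function is convex, piecewise linear and $W$-invariant. It is the support function of the $W$-stable \emph{classical polytope}
$$
\Qc(\nu)=\{\lambda\in\la\,:\,(\lambda,h)\leq q(h)\ \text{ for all }h\in\la\}.
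$$
If $\varphi(\la)\subset\hat\la$, then $\Qc(\nu)$ is the image of $\conv(\hat W\nu)$ under the adjoint of $\varphi_{|\la}$. In all cases, $\Pc(\nu)\subset\Qc(\nu)\cap\la_+$.

\begin{theo}\label{th:main}
With the above notation:
\begin{enumerate}[label=(\roman*)]
\item\label{as:1} if $\lambda\in\Qc(\nu)\cap\la_+$ and $\gamma(\lambda)\geq\Gamma(\nu)$, then $\lambda\in\Pc(\nu)$;
\item\label{as:2} if $\gamma(v)\geq2\Gamma(\nu)$ for every vertex $v$ of $\Qc(\nu)$ that lies in $\la_+$, then $\Pc(\nu)=\Qc(\nu)\cap\la_+$, and the set $\pi(\hat K\nu)$ is convex;
\item\label{as:3} every point of $\Qc(\nu)\cap\la_+$ is within distance $2|\rho|\,\Gamma(\nu)$ of $\Pc(\nu)$.
\end{enumerate}
\end{theo}

\section{Step 1: Counting inversions}\label{sec:step1}

\subsection{Aim}

Fix $\lambda\in\la_+$. Let $\lambda_0$ be a point of the compact set $\Pc(\nu)$ nearest to $\lambda$. Set
$$
h=\lambda-\lambda_0\in\la,
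$$
and choose $x\in\hat K\nu$ with $\pi(x)=\lambda_0$. In this step we compare the inversions of $\varphi h$ with respect to $x$ with the inversions of $h$, level by level.

\subsection{Mathematical background}

\begin{lemma}\label{lem:min}
The pair $(\lambda,x)$ minimizes $|y-\pi(x')|$ over $(y,x')\in K\lambda\times\hat K\nu$. Moreover, $[x,\varphi h]=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rearr}, $|y-\pi(x')|\geq|\lambda-\pi(x')^+|$. By equivariance, $\pi(x')^+\in\Pc(\nu)$. This proves the first assertion. Differentiating along $e^{tA}x$ gives $([A,x],\varphi h)=0$ for all $A\in\Lie(\hat K)$. By invariance of the scalar product, $x$ and $\varphi h$ commute.
\end{proof}

We also need a second derivative, for both groups. Let $y,y'\in\la$. Let $Z=\sum_\alpha Z_\alpha$, with $Z_\alpha\in\lgg_\alpha$, be supported on a set of roots containing no opposite pair. Then $A=Z-Z^*$ belongs to $\Lie(K)$, and
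$$
[A,y]=[Z,y]+[Z,y]^*=-\sum_\alpha(\alpha,y)(Z_\alpha+Z_\alpha^*).
$$
Since $\ad A$ is skew and the root spaces are orthogonal,
\begin{equation}\label{eq:hess}
\bigl(y',[A,[A,y]]\bigr)=-\bigl([A,y'],[A,y]\bigr)=-2\sum_\alpha(\alpha,y)(\alpha,y')\,|Z_\alpha|^2.
\end{equation}

\subsection{Application to the nearest point}

By Lemma~\ref{lem:min}, some maximal abelian subspace $\hat\la'\subset\hat\lp$ contains both $x$ and $\varphi h$. Let $\hat\Phi'$ be its set of roots. For a real number $\ell>0$, set
\begin{align*}
I_\ell&=\{\beta\in\hat\Phi'\,:\,(\beta,x)>0,\ (\beta,\varphi h)=-\ell\},\\
J_\ell&=\{\alpha\in\Phi^+\,:\,(\alpha,h)=-\ell\}.
\end{align*}

\begin{lemma}\label{lem:count}
For every $\ell>0$, we have $\sharp I_\ell\leq\sharp J_\ell$.
\end{lemma}

\begin{proof}
Assume that $\sharp I_\ell>\sharp J_\ell$. By comparing dimensions, there is a nonzero $Z\in\bigoplus_{\beta\in I_\ell}\hat\lgg_\beta$ such that
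$$
U=\pi([Z,x])
$$
has no component in $\lgg_\alpha$ for $\alpha\in J_\ell$. By equivariance, $[h,U]=-\ell U$. Hence $U$ is supported on the set $J'$ of \emph{negative} roots $\alpha$ with $(\alpha,h)=-\ell$.

Since $\lambda_0$ is dominant, each $\alpha\in J'$ satisfies
$$
(\alpha,\lambda)=(\alpha,\lambda_0)-\ell<0.
$$
So there exists $Y\in\bigoplus_{\alpha\in J'}\lgg_\alpha$ with $[Y,\lambda]=U$. Set $A=Z-Z^*$ and $B=Y-Y^*$, and consider the curve
$$
c(t)=e^{tB}\lambda-\pi(e^{tA}x).
$$
We have $c(0)=h$ and $c'(0)=(U+U^*)-(U+U^*)=0$. By \eqref{eq:hess}, the second derivative of $|c(t)|^2$ at $0$ is
\begin{align*}
2(h,c''(0))&=2\bigl(h,[B,[B,\lambda]]\bigr)-2\bigl(\varphi h,[A,[A,x]]\bigr)\\
&=-4\sum_{\alpha\in J'}(\alpha,\lambda)(\alpha,h)\,|Y_\alpha|^2
+4\sum_{\beta\in I_\ell}(\beta,x)(\beta,\varphi h)\,|Z_\beta|^2.
\end{align*}
For $\alpha\in J'$, both $(\alpha,\lambda)$ and $(\alpha,h)$ are negative, so the first term is nonpositive. The second term is negative because $Z\neq0$. This contradicts Lemma~\ref{lem:min}.
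\end{proof}

\section{Step 2: The cost of the inversions}\label{sec:step2}

We keep the notation of Step~1. The next result bounds the difference between the basic inequality in the direction $h$ and the value of $h$ at $\lambda_0$.

\begin{prop}\label{prop:key}
We have $q(h)-(\lambda_0,h)\leq\Gamma(\nu)\,\delta(h)$. Equivalently,
\begin{equation}\label{eq:key}
|h|^2\leq(\lambda,h)+\Gamma(\nu)\,\delta(h)-q(h).
\end{equation}
\end{prop}

\begin{proof}
Choose a positive system in $\hat\Phi'$ for which $x+\varepsilon\,\varphi h$ is dominant for all small $\varepsilon>0$. Then $x$ is dominant for this system. Since $x$ is conjugate to $\nu$, its largest gap is $\Gamma(\nu)$. Moreover, a positive root $\beta$ with $(\beta,\varphi h)<0$ satisfies $(\beta,x)>0$. So the positive roots that are negative on $\varphi h$ are exactly the elements of the sets $I_\ell$.

Let $\hat\delta$ and $(\varphi h)^+$ be computed with this positive system. By Lemma~\ref{lem:count},
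$$
\hat\delta(\varphi h)=\sum_{\ell>0}\ell\,\sharp I_\ell\leq\sum_{\ell>0}\ell\,\sharp J_\ell=\delta(h).
$$
Applying the right inequality of \eqref{eq:gaps} in $\hat K$, we get
$$
q(h)-(\lambda_0,h)=\bigl(x,(\varphi h)^+-\varphi h\bigr)\leq\Gamma(\nu)\,\hat\delta(\varphi h)\leq\Gamma(\nu)\,\delta(h).
$$
Finally, $(\lambda,h)=(\lambda_0,h)+|h|^2$ gives \eqref{eq:key}.
\end{proof}

\section{Step 3: The slack of a dominant point}\label{sec:step3}

\subsection{Aim}

Write $\Gamma=\Gamma(\nu)$. By \eqref{eq:key}, a point $\lambda\in\la_+$ belongs to $\Pc(\nu)$ as soon as
\begin{equation}\label{eq:window}
(\lambda,h)+\Gamma\,\delta(h)\leq q(h)\qquad\text{for all }h\in\la.
\end{equation}
We check this condition under the hypotheses of Theorem~\ref{th:main}.

\begin{remark}
Condition~\eqref{eq:window} says that $\lambda+\Gamma(w\rho-\rho)\in\Qc(\nu)$ for all $w\in W$. So $\Pc(\nu)$ always lies between two polytopes defined without Schubert calculus. Similar $\rho$-shifted polytopes appear, for another purpose, in \cite{SVdB}.
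\end{remark}

\subsection{Mathematical background}

\begin{lemma}\label{lem:proj}
Let $h\in\la$, and let $h_0$ be the point of $\la_+$ nearest to $h$. Then
\begin{enumerate}
\item $h_0-h$ is a nonnegative combination of simple roots;
\item $h_0\in\conv(Wh)$;
\item $2(\rho,h_0)\leq(\rho,h)+(\rho,h^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone dual to $\la_+$ is generated by the simple roots. Hence $h=h_0-\sum_{\alpha\in S}c_\alpha\alpha$, where $c_\alpha>0$ and $S$ is a set of simple roots orthogonal to $h_0$. This gives the first assertion.

Let $W_S$ be the subgroup generated by the reflections in $S$. It fixes $h_0$, and it has no nonzero invariant in the span of $S$. So $h_0$ is the average of $W_Sh$, which gives the second assertion.

Let $w_S$ be the longest element of $W_S$. Since $-w_S$ permutes $S$, the vector $\rho+w_S\rho$ is orthogonal to $S$. Therefore
$$
2(\rho,h_0)=(\rho+w_S\rho,h_0)=(\rho+w_S\rho,h)\leq(\rho,h)+(\rho,h^+),
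$$
by \eqref{eq:rearr}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $\lambda\in\Qc(\nu)\cap\la_+$.

\smallskip\noindent{\it Assertion~\ref{as:1}.}
For $h\in\la$, the $W$-invariance of $q$ and the left inequality of \eqref{eq:gaps} give
$$
q(h)=q(h^+)\geq(\lambda,h^+)\geq(\lambda,h)+\gamma(\lambda)\,\delta(h).
$$
If $\gamma(\lambda)\geq\Gamma$, this implies \eqref{eq:window}.

\smallskip\noindent{\it Assertion~\ref{as:2}.}
Let $v$ run over the dominant vertices of $\Qc(\nu)$. By \eqref{eq:rearr}, $q(h)=\max_v(v,h^+)$. Set
$$
q'(h)=\max_v\,(v-2\Gamma\rho,h^+),\qquad\text{so that}\qquad q(h)=q'(h)+2\Gamma(\rho,h^+).
$$
By hypothesis, each $v-2\Gamma\rho$ is dominant. Thus $q'$ is the support function of the union of their $W$-orbits. In particular, $q'$ is convex and $W$-invariant.

Let $h\in\la$. Using the three assertions of Lemma~\ref{lem:proj} in turn, we obtain
\begin{align*}
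(\lambda,h)&\leq(\lambda,h_0)\leq q(h_0)=q'(h_0)+2\Gamma(\rho,h_0)\\
&\leq q'(h)+\Gamma(\rho,h)+\Gamma(\rho,h^+)\\
&=q(h)-\Gamma\,\delta(h).
\end{align*}
This is \eqref{eq:window}. Hence $\Pc(\nu)=\Qc(\nu)\cap\la_+$.

The convex hull of $\pi(\hat K\nu)$ is $K$-stable, and its dominant points lie in $\Qc(\nu)$. They therefore lie in $\Pc(\nu)$, and the convex hull equals $\pi(\hat K\nu)$.

\smallskip\noindent{\it Assertion~\ref{as:3}.}
Take $h=\lambda-\lambda_0$ as in Step~1. Since $(\lambda,h)\leq q(h)$, inequality \eqref{eq:key} gives
$$
|h|^2\leq\Gamma\,(\rho,h^+-h)\leq2\Gamma|\rho|\,|h|.
$$
This ends the proof.\qed

\section{The gaps of the vertices}\label{sec:step4}

To apply Assertion~\ref{as:2}, we need lower bounds for the gaps of the vertices of $\Qc(\nu)$. Fix a dominant vertex $v$ and a simple root $\alpha$. Choose $e\in\lgg_\alpha$ with $[e,e^*]=\alpha^\vee$.

The set of $h$ whose maximum on $\Qc(\nu)$ is attained only at $v$ is open and nonempty. Since $v$ is dominant, \eqref{eq:rearr} shows that this set is stable under $h\mapsto h^+$. So we can fix such an $h$ in the interior of $\la_+$, on which no nonzero weight of $\la$ in $\hat\lgg$ vanishes. If $x\in\hat K\nu$ maximizes $(x,\varphi h)$, then the orthogonal projection of $\pi(x)$ to $\la$ is $v$. Hence
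\begin{equation}\label{eq:vertex}
(v,\alpha^\vee)=(x,\varphi\alpha^\vee).
\end{equation}

\subsection{The general case}

\begin{prop}\label{prop:mult}
Let $m_\alpha$ be the multiplicity of the weight $\alpha$ in the $K$-module $\hat\lgg$. Then $(v,\alpha^\vee)\geq m_\alpha\,\gamma(\nu)$.
\end{prop}

\begin{proof}
After conjugation in $\hat K$, we may assume that $\varphi(\la)\subset\hat\la$ and $\varphi h\in\hat\la_+$. We can then take $x=\nu$. Write $\nu=\gamma(\nu)\hat\rho+\nu'$, with $\nu'$ dominant.

Let $s_\alpha\in W$ be the reflection in $\alpha$. Then $\varphi(s_\alpha h)$ is conjugate to $\varphi h$, so $(\nu',\varphi(s_\alpha h))\leq(\nu',\varphi h)$ by \eqref{eq:rearr}. Since $(\alpha,h)>0$, this means that $(\nu',\varphi\alpha^\vee)\geq0$.

It remains to show that $(\hat\rho,\varphi\alpha^\vee)\geq m_\alpha$. By the choice of $h$, the roots of $\hat K$ that vanish on $\varphi h$ vanish on $\varphi(\la)$. So $2(\hat\rho,\varphi\alpha^\vee)$ is the sum of the numbers $(\chi,\alpha^\vee)$ over the weights $\chi$ of $\hat\lgg$ with $(\chi,h)>0$, counted with multiplicity.

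Decompose $\hat\lgg$ into irreducible modules for $\la$, $e$ and $e^*$. The weights of each summand form an $\alpha$-string, and those with $(\chi,h)>0$ form an upper segment of it. So each summand contributes a nonnegative number. Exactly $m_\alpha$ strings contain $\alpha$. Each of them is of the form $\{j\alpha\,:\,|j|\leq k\}$ with $k\geq1$, and contributes at least $2$.
\end{proof}

\begin{coro}\label{cor:rho}
Let $m$ be the smallest multiplicity in $\hat\lgg$ of a simple root of $K$. If $2\Gamma(\nu)\leq m\,\gamma(\nu)$, then $\Pc(\nu)=\Qc(\nu)\cap\la_+$. In particular, this equality holds for $\nu=\hat\rho$ whenever $m\geq2$.
\end{coro}

\subsection{The unitary case}

When $\hat K$ is a unitary group, a few small gaps of $\nu$ do no harm. We use the trace form on Hermitian matrices.

\begin{prop}\label{prop:rank}
Assume that $\hat K=\UU(n)$, and let $r_\alpha$ be the rank of the operator $M=\varphi(e)$ on $\CC^n$. Then $(v,\alpha^\vee)$ is at least the sum of the $r_\alpha$ smallest gaps of $\nu$.
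\end{prop}

\begin{proof}
Let $u_1,\dots,u_n$ be an orthonormal eigenbasis of $\varphi h$, ordered by nonincreasing eigenvalues. Let $\Pi_k$ be the orthogonal projector on the span of $u_1,\dots,u_k$, and set $g_k=\nu_k-\nu_{k+1}$. In \eqref{eq:vertex} we can take $x=\nu_n\mathrm{Id}+\sum_{k<n}g_k\Pi_k$.

The operator $M$ raises the eigenvalues of $\varphi h$ by $(\alpha,h)>0$. So it is strictly upper triangular in our basis. With the Hilbert--Schmidt norm, this gives
$$
\tr\bigl(\Pi_k[M,M^*]\bigr)=\|\Pi_kM\|^2-\|M\Pi_k\|^2=\|\Pi_kM(1-\Pi_k)\|^2\geq|M^*u_k|^2 .
$$

By the representation theory of $\mathfrak{sl}_2$, the nonzero eigenvalues of $MM^*$ are positive integers. Hence $|M^*u_k|^2\geq p_k$, where $p_k$ is the squared norm of the projection of $u_k$ on the image of $M$. We have $0\leq p_k\leq1$, $p_n=0$ and $\sum_kp_k=r_\alpha$. Therefore
$$
(v,\alpha^\vee)=\tr\bigl(x[M,M^*]\bigr)\geq\sum_{k<n}g_kp_k,
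$$
and the last sum is at least the sum of the $r_\alpha$ smallest $g_k$.
\end{proof}

\section{The Kronecker, fermionic and Horn cones}\label{sec:cones}

\subsection{Kronecker and fermionic cases}

\begin{proof}[Proof of Theorem~\ref{th:Kron}]
Take $\hat K=\UU(E)$, and $K=\prod_i\UU(d_i)$ or $K=\UU(d)$, with the trace forms. The map $\pi$ sends an operator to its marginals in the first case, and to its one-body density matrix in the second.

The vectors majorized by $\nu$ form the polytope $\conv(\mathfrak S_n\nu)$. So $\Qc(\nu)$ is the set of classical points. Under Condition~\ref{A}, we apply Assertion~\ref{as:1} of Theorem~\ref{th:main}.

A simple root vector of $\UU(d_i)$ has rank $n/d_i$ on the tensor product. A simple root vector of $\UU(d)$ has rank $\binom{d-2}{N-1}$ on $\bigwedge^N\CC^d$. Under Condition~\ref{B}, Proposition~\ref{prop:rank} therefore gives the hypothesis of Assertion~\ref{as:2}.
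\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
The vector $\nu$ is a sorted sample of $n$ independent uniform points of $[0,1]$. Each of its $n-1$ gaps exceeds $t\in[0,1]$ with probability $(1-t)^n$. Hence $\Gamma(\nu)\leq2\log n/n$, except with probability at most $1/n$.

Set $t=8\log n/(nr)$. The expected number of gaps that are at most $t$ is at most $n^2t$. By Markov's inequality, there are fewer than $r/2$ such gaps, except with probability at most $16\,n\log n/r^2$. In that case, the sum of the $r$ smallest gaps is at least $rt/2=4\log n/n$. So Condition~\ref{B} fails with probability at most
$$
\frac1n+\frac{16\,n\log n}{r^2}.
$$

For qudits, $r^2/n=d^{s-2}\geq n^{1/3}$. For fermions,
$$
r=\frac{N(d-N)}{d(d-1)}\,n\geq\frac nd
\qquad\text{and}\qquad
n\geq\binom d3\geq\frac{d^3}{11},
$$
because $d\geq6$. Thus $r^2/n\geq n/d^2\geq n^{1/3}/5$.
\end{proof}

Let us spell out the result for the usual Kronecker coefficients.

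\begin{coro}
Let $\lambda,\mu,\nu$ be partitions of the same integer, viewed as vectors of lengths $a$, $b$ and $ab$, with $a,b\geq2$. Assume that all the gaps of $\lambda$ and $\mu$ are at least $\Gamma(\nu)$, or that the sum of the $\min(a,b)$ smallest gaps of $\nu$ is at least $2\Gamma(\nu)$. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $g_{k\lambda,k\mu,k\nu}\neq0$ for some $k\geq1$;
\item some real $a\times b$ matrix has row sums $\lambda$, column sums $\mu$, and entries majorized by $\nu$.
\end{enumerate}
For such triples written in binary, these conditions can be decided in deterministic polynomial time.
\end{coro}

The last assertion holds because (ii) is a linear program with $(ab)^2$ variables. For an arbitrary triple satisfying (ii), Assertion~\ref{as:3} gives a point of $\Pc(\nu)$ within Euclidean distance
$$
\Gamma(\nu)\sqrt{(a^3-a+b^3-b)/3}
$$
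of $(\lambda,\mu)$.

\subsection{Horn case}

Embed $K$ diagonally in $\hat K=K^s$, and write $\nu=(\nu^1,\dots,\nu^s)$. Then $\pi$ is the sum, and $\Qc(\nu)$ is the convex hull of the $W$-orbit of $\nu^1+\cdots+\nu^s$. Assertion~\ref{as:1} reads as follows. A dominant point $\lambda$ of this convex hull is a sum of conjugates of the $\nu^i$ as soon as $\gamma(\lambda)\geq\max_i\Gamma(\nu^i)$. Corollary~\ref{cor:rho} applies with $m=s$.

For partitions with at most $n$ parts, the Littlewood--Richardson coefficient $c^\lambda_{\nu^1\nu^2}$ is nonzero if and only if $\lambda$ is the spectrum of a sum of two $n\times n$ Hermitian matrices with spectra $\nu^1$ and $\nu^2$ \cite{KT}. So no stretching factor is needed in type $A$.

\begin{coro}
Let $\lambda,\nu^1,\nu^2$ be partitions, viewed as vectors of length $n$, with $|\lambda|=|\nu^1|+|\nu^2|$. Assume that every gap of $\lambda$ is at least every gap of $\nu^1$ and of $\nu^2$. Then $c^\lambda_{\nu^1\nu^2}\neq0$ if and only if $\lambda$ is dominated by $\nu^1+\nu^2$.
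\end{coro}

\section{Two examples}\label{sec:exple}

\subsection{Two qubits}

Let $E=\CC^2\otimes\CC^2$. Denote by $g_1,g_2,g_3$ the gaps of $\nu$, and by $y,z\geq0$ the gaps of the two marginals. In these coordinates, Bravyi's description of $\Pc(\nu)$ \cite{Bra} consists of the basic inequalities
$$
y,z\leq g_1+2g_2+g_3,\qquad y+z\leq2(g_1+g_2+g_3),
$$
and of the additional constraint
\begin{equation}\label{eq:bravyi}
|y-z|\leq2g_2+2\min(g_1,g_3).
\end{equation}
The basic inequalities imply \eqref{eq:bravyi} as soon as $\min(y,z)\geq|g_1-g_3|$. This agrees with Assertion~\ref{as:1}, since $|g_1-g_3|\leq\Gamma(\nu)$.

Take $(g_1,g_2,g_3)=(1,0,0)$. For small $\varepsilon>0$, the point $(y,z)=(1,1-\varepsilon)$ is classical and violates \eqref{eq:bravyi}. So $\Gamma(\nu)$ cannot be replaced by $(1-\varepsilon)\Gamma(\nu)$ in Assertion~\ref{as:1}.

Take now $(g_1,g_2,g_3)=(t,1,1)$ with $t>1$. The dominant vertices of $\Qc(\nu)$ are $(t+3,t+1)$ and $(t+1,t+3)$. The point $(t+3,0)$ is classical and violates \eqref{eq:bravyi}. Since $(t+1)/t$ tends to $2$ as $t$ tends to $1$, the constant $2$ in Assertion~\ref{as:2} is optimal too.

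\subsection{One large gap}

Let $E=\CC^a\otimes\CC^b$ with $a\geq b\geq2$, and let $\nu$ have gaps $(t,1,\dots,1)$ with $t\geq1$. By Theorem~\ref{th:Kron}, the basic inequalities suffice when $t\leq b/2$. We show that they do not suffice when $t>b-1$. So Condition~\ref{B} has the right order of magnitude in every bipartite format.

Fill an $a\times b$ array with the entries of $\nu$, column after column. Replace each of the first two rows by their average. The margins $(\lambda,\mu)$ of the new array are nonincreasing and classical, and $\lambda_1=\lambda_2$.

Choose $h=(h',h'')$ with $h'_1=h'_2>h'_3>\cdots>h'_a$, and with the gaps of $h''$ larger than $h'_1-h'_a$. Then $((\lambda,\mu),h)=q(h)$. Suppose that $x$ has spectrum $\nu$ and diagonal marginals $\lambda$ and $\mu$. Then $x$ maximizes $(x,\varphi h)$ on its orbit. So it preserves each eigenspace of $\varphi h$, and acts there with the corresponding consecutive entries of $\nu$.

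Let $X_j$ be the restriction of $x$ to the eigenspace spanned by $e_1\otimes f_j$ and $e_2\otimes f_j$, where $(e_i)$ and $(f_j)$ are the standard bases. The matrix $X_1$ has gap $t$, and $X_2,\dots,X_b$ have gap $1$. Their sum is the upper left $2\times2$ block of the first marginal, which is scalar. The gap is a seminorm on $2\times2$ Hermitian matrices, so $t\leq b-1$. Hence $(\lambda,\mu)\notin\Pc(\nu)$ when $t>b-1$.

\end{document}
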